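\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\OB}{\overline{\mathcal{B}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\tg}{\tilde g}
\newcommand{\tr}{\tilde r}
\newcommand{\pk}{\operatorname{pk}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\begin{center}
{\Large\bf Overpartitions and Bressoud's Parity Condition\\[4pt] for All Parameters}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 6mm
\noindent{\bf Abstract.}
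He, Ji and Zhao defined overpartition analogues $\overline B_0$ and $\overline B_1$ of Bressoud's partition functions $B_0$ and $B_1$. They showed that the generating functions of $\overline B_1$ and $\overline B_0$ are $(-q^\eta;q^\eta)_\infty$ times those of $B_0$ and $B_1$, provided that few residue classes are used and only one of them contains repeated parts. We extend both relations, bijectively, to all values of the parameters and to arbitrary sets of residues for the overlined and the non-overlined parts. The main new notion is the vacancy of a $(k-1)$-band, which is the number of parts that can still be placed below it. Bressoud's congruence says that every vacancy is even when there are few residue classes, and it is this condition that works in general. We also find the exact range in which each relation holds with the original definitions. Finally, we refine the first relation by the whole Gordon marking and obtain positive multiple series for all four functions.

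\medskip
\noindent{\bf Keywords}: Bressoud's conjecture, overpartitions, parity conditions, Gordon markings, Hall--Littlewood polynomials

\noindent{\bf AMS Classifications}: 05A17, 11P84, 05E05

\section{Introduction}

He, Ji and Zhao \cite{HJZ1} found two relations between Bressoud's partition functions $B_j$ and their overpartition analogues $\overline B_j$, and used the first one in \cite{HJZ2} to finish the proof of Bressoud's conjecture. The purpose of this paper is to free both relations from their hypotheses. We show that this is impossible with the original parity condition, and we give conditions which agree with it in the known range and make the relations true for all parameters.

An overpartition $\pi=(\pi_1,\ldots,\pi_\ell)$ is a partition in which one copy of each part size may be overlined. Its parts are listed in non-increasing order with respect to
\[1<\bar1<2<\bar2<\cdots,\]
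and its weight $|\pi|$ is the sum of their sizes. Adding an integer to a part does not affect the overline. We write $(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$ for $0\le n\le\infty$, and $(a_1,\ldots,a_m;q)_n=\prod_i(a_i;q)_n$. The integer $\eta\geq1$ is fixed, and $\mathcal D_\eta$ is the set of partitions into distinct multiples of $\eta$.

\begin{defi}[Bressoud, He--Ji--Zhao]\label{d-old}
Let $0<\alpha_1<\cdots<\alpha_\lambda<\eta$ and $k\ge r\ge1$. The set $\OB_1(k,r)$ consists of the overpartitions $\pi$ such that
\begin{itemize}
\item[\rm(1)] every non-overlined part is divisible by $\eta$;
\item[\rm(2)] every overlined part is congruent to one of $0,\alpha_1,\ldots,\alpha_\lambda$ modulo $\eta$;
\item[\rm(3)] $\pi_i\ge\pi_{i+k-1}+\eta$ for all $i\le\ell-k+1$, strictly if $\pi_i$ is non-overlined;
\item[\rm(4)] at most $r-1$ parts are $\le\eta$.
\end{itemize}
For $k\geq 2$, a $(k-1)$-band of $\pi$, or simply a band, is a block $B=\{\pi_i,\ldots,\pi_{i+k-2}\}$ with $\pi_i\le\pi_{i+k-2}+\eta$, strictly if $\pi_i$ is overlined. The set $\OB_0(k,r)$ consists of those $\pi\in\OB_1(k,r)$ in which every band $B$ satisfies
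\begin{equation}\label{cong}
\sum_{b\in B}\lfloor b/\eta\rfloor\equiv r-1+V_\pi(\max B)\pmod 2,
\end{equation}
where $V_\pi(u)$ counts the parts $\le u$ other than the non-overlined multiples of $\eta$. For $j=0,1$, the set $\B_j(k,r)$ consists of the members of $\OB_j(k,r)$ with no overlined multiple of $\eta$.
\end{defi}

Erasing the overlines turns $\B_j(k,r)$ into Bressoud's set of partitions. We write $B_j(k,r;q)$ for the sum of $q^{|\pi|}$ over $\B_j(k,r)$, and likewise for the other sets. When
\begin{equation}\label{hyp}
k\ge r\ge\lambda\qquad\text{and}\qquad\alpha_i+\alpha_{\lambda+1-i}=\eta\quad(1\le i\le\lambda),
\end{equation}
Bressoud \cite{Bressoud} conjectured that $B_j(k,r;q)$ is one of the products
\[
\Pi(M,r)=\frac{(-q^{\alpha_1},\ldots,-q^{\alpha_\lambda};q^\eta)_\infty\,(q^{\eta(r-\lambda/2)},q^{\eta(M-r+\lambda/2)},q^{\eta M};q^{\eta M})_\infty}{(q^\eta;q^\eta)_\infty}.
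\]
Special cases are due to Andrews \cite{Andrews}, Bressoud \cite{Bressoud}, and Kim and Yee \cite{KY}. Kim \cite{Kim} settled the case $j=1$, and He, Ji and Zhao \cite{HJZ2} the case $j=0$.

\begin{thm}[Kim, He--Ji--Zhao]\label{t-kim}
Assume \eqref{hyp}. If $j=0$ or $1$ and $2r<2k+j$, then $B_j(k,r;q)=\Pi(2k-\lambda+j,r)$.
\end{thm}

The two relations are Theorems 1.16 and 1.17 of \cite{HJZ1}. From here on $k\ge2$, $1\le r\le k$ and $r'=\min(r,k-1)$.

\begin{thm}[He--Ji--Zhao]\label{t-hjz}
Assume \eqref{hyp}. If $k>\lambda$, then
\begin{equation}\label{rel1}
\overline B_1(k,r;q)=(-q^\eta;q^\eta)_\infty\,B_0(k,r;q).
\end{equation}
If $k>\lambda+1$, then
\begin{equation}\label{rel2}
\overline B_0(k,r;q)=(-q^\eta;q^\eta)_\infty\,B_1(k-1,r';q).
\end{equation}
\end{thm}

A variant of these functions, with the parts ordered differently, was studied by Chen, Gu, He, Tang and Wei \cite{CGHTW}.

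We now allow any residues, and any number of them, for both kinds of parts.

\begin{defi}\label{d-new1}
Let $U\subseteq\{1,\ldots,\eta\}$ and $O\subseteq\{1,\ldots,\eta-1\}$. The set $\OB^*_1(k,r)$ consists of the overpartitions satisfying {\rm(3)} and {\rm(4)} whose non-overlined parts are congruent modulo $\eta$ to elements of $U$, and whose overlined parts are congruent to elements of $O\cup\{0\}$. Its members with no overlined multiple of $\eta$ form the set $\B^*_1(k,r)$.
\end{defi}

We refer to $U=\{\eta\}$, $O=\{\alpha_1,\ldots,\alpha_\lambda\}$ as \emph{Bressoud's case}. In this case the two sets are $\OB_1(k,r)$ and $\B_1(k,r)$.

\begin{defi}\label{d-new0}
The vacancy $v_\pi(B)$ of a band $B$ of $\pi$ is the largest number of parts from $\bar0,\bar1,\bar2,\ldots$, all smaller than $\min B$ and with repetition allowed, that can be added to $\pi$ without violating {\rm(3)} or {\rm(4)}.

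The set $\B^*_0(k,r)$ consists of those $\pi\in\B^*_1(k,r)$ in which every band has even vacancy. The set $\OB^*_0(k,r)$ consists of those $\pi\in\OB^*_1(k,r)$ in which every band satisfies \eqref{cong} and contains a multiple of $\eta$, overlined or not.
\end{defi}

Our main results are the following two theorems.

\begin{thm}\label{main1}
For all $U$, $O$, $k$ and $r$, there is a weight-preserving bijection from $\mathcal D_\eta\times\B^*_0(k,r)$ to $\OB^*_1(k,r)$. Hence
\[\overline B^*_1(k,r;q)=(-q^\eta;q^\eta)_\infty\,B^*_0(k,r;q).\]
\end{thm}

\begin{thm}\label{main2}
For all $U$, $O$, $k$ and $r$ with $\eta\in U$, there is a bijection $\pi\mapsto(\zeta,\rho)$ from $\OB^*_0(k,r)$ to $\mathcal D_\eta\times\B^*_1(k-1,r')$ such that the part sizes of $\pi$ are those of $\zeta$ together with those of $\rho$. Hence
\[\overline B^*_0(k,r;q)=(-q^\eta;q^\eta)_\infty\,B^*_1(k-1,r';q).\]
\end{thm}

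The next theorem shows that these results contain Theorem \ref{t-hjz}, and that the definitions had to be changed. It does not assume \eqref{hyp}.

\begin{thm}\label{sharp}
In Bressoud's case,
\begin{align*}
\eqref{rel1}\text{ holds}&\iff\B^*_0(k,r)=\B_0(k,r)\iff k>\lambda,\\
\eqref{rel2}\text{ holds}&\iff\OB^*_0(k,r)=\OB_0(k,r)\iff k>\lambda+1.
\end{align*}
\end{thm}

Nor can one change of definition serve for both relations. For $\eta=2$, $\lambda=1$ and $k=r=2$, relation \eqref{rel1} forces $(\bar1)\in\B_0(2,2)$, whereas the right side of \eqref{rel2} has no term $q^1$.

Since $\Pi(2k-\lambda-1,k)=\Pi(2k-\lambda-1,k-1)$, Theorems \ref{t-kim} and \ref{main2} extend the identity $\overline A_0=\overline B_0$ of \cite[Theorem 1.20]{HJZ1} to the excluded case $k=\lambda+1$.

\begin{cor}\label{prod}
In Bressoud's case, if \eqref{hyp} holds and $k>\lambda$, then
\[\overline B^*_0(k,r;q)=(-q^\eta;q^\eta)_\infty\,\Pi(2k-\lambda-1,r).\]
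\end{cor}

For $\eta=k=3$ and $\lambda=2$ the product is $(-q;q)_\infty$, and we get an overpartition analogue of Schur's theorem.

Our last theorem refines Theorem \ref{main1} and evaluates both sides. Put $\tau=q^\eta$. Let $\qb nm$ be the Gaussian coefficient in base $\tau$, equal to zero unless $0\le m\le n$. Let $\gamma_1<\cdots<\gamma_d$ be the parts $u$ with $u\in U$ and $\bar o$ with $o\in O$, and put $X_s=x_sq^{\gamma_s}$, where the overline is ignored in the exponent. Bold letters denote non-increasing sequences of integers that end in zeros. Define $H_\bN=H^{(d)}_\bN$ by $H^{(0)}_\bN=\delta_{\bN,\mathbf 0}$ and
\begin{equation}\label{Hrec}
H^{(s)}_\bM=\sum_\bN H^{(s-1)}_\bN\prod_{i\ge1}X_s^{M_i-N_i}\times
\begin{cases}
\tau^{\binom{M_i-N_i}2}\displaystyle\qb{M_i-N_{i+1}}{M_i-N_i},&\gamma_s\text{ non-overlined},\\[12pt]
\displaystyle\qb{M_i-M_{i+1}}{M_i-N_i},&\gamma_s\text{ overlined}.
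\end{cases}
\end{equation}
Let $\ell_s(\pi)$ be the number of parts of the form $\gamma_s+t\eta$, let $\ell_0(\pi)$ be the number of overlined multiples of $\eta$, and let $N_i(\pi)$ be the number of parts marked $i$ in the Gordon marking, which is recalled in Section 2. Put $N_0(\pi)=\infty$ and
\[\wt(\pi)=q^{|\pi|}\prod_{s=1}^dx_s^{\ell_s(\pi)}\prod_{i=1}^{k-1}y_i^{N_i(\pi)}.\]

\begin{thm}\label{series}
For all $U$, $O$, $k$ and $r$, and for $j=0,1$,
\begin{equation}\label{ser1}
\sum_{\pi\in\B^*_j(k,r)}\wt(\pi)=\sum_{N_1\ge\cdots\ge N_{k-1}\ge0}
\frac{\tau^{\binom{N_1}2+\cdots+\binom{N_{k-1}}2+N_r+\cdots+N_{k-1}}\,y_1^{N_1}\cdots y_{k-1}^{N_{k-1}}H_\bN}
{(\tau;\tau)_{N_1-N_2}\cdots(\tau;\tau)_{N_{k-2}-N_{k-1}}(\tau^{2-j};\tau^{2-j})_{N_{k-1}}}.
\end{equation}
Moreover,
\begin{multline}\label{ser2}
\sum_{\pi\in\OB^*_1(k,r)}a^{\ell_0(\pi)}\wt(\pi)\\
=\sum_{\pi\in\B^*_0(k,r)}\wt(\pi)\,(-\tau;\tau)_{N_{k-1}(\pi)}\prod_{i=1}^{k-1}\bigl(-ay_i\tau^{N_i(\pi)+1};\tau\bigr)_{N_{i-1}(\pi)-N_i(\pi)}.
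\end{multline}
\end{thm}

For $a=y_i=1$ the factors on the right of \eqref{ser2} combine to $(-\tau;\tau)_\infty$. For $\eta=1$ and $U=\{1\}$, formula \eqref{ser1} gives the Andrews--Gordon and Bressoud series. For $\eta=k=r=2$, $U=\emptyset$ and $O=\{1\}$, Theorems \ref{main1} and \ref{series} give Rogers' identity
\[\sum_{n\ge0}\frac{q^{n^2}}{(q;q)_n}=(-q^2;q^2)_\infty\sum_{n\ge0}\frac{q^{n^2}}{(q^4;q^4)_n}.\]

Term-by-term interpretations by Gordon markings go back to Kur\c{s}ung\"oz \cite{Kur} for the Andrews--Gordon series and to Chen, Sang and Shi \cite{CSS} for its overpartition analogue. The $H_\bN$ are modified Hall--Littlewood polynomials, and the case $j=1$, $r=k$ of \eqref{ser1} is closely related to the proof of the $q$-Whittaker Cauchy identity through Greene invariants by Imamura, Mucciconi and Sasamoto \cite{IMS}. Ding \cite{Ding} has recently connected Hall--Littlewood functions with another family of partitions with difference conditions. The emphasis in Theorem \ref{series} is on the case $j=0$ and on \eqref{ser2}.

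The rest of the paper runs as follows. Section 2 describes vacancies as packing numbers. Theorems \ref{main1}, \ref{main2} and \ref{sharp} are proved in Sections 3, 4 and 5. Section 6 proves Theorem \ref{series} by means of symmetric functions, and Section 7 lists some open problems.

\section{The Gordon marking and the vacancy of a band}

From now on we identify $\bar n$ with the number $n+\frac12$, except when computing weights and residues. For an integer $m$, the interval $W_m=[m,m+\eta]$ is called a \emph{window}. Two parts $u\le v$ are \emph{close} if they lie in a common window, that is, if $v<u+\eta$, or $v=u+\eta$ and both are non-overlined. Parts that are pairwise close lie in one window. Condition (3) says that no window contains $k$ parts.

For a finite multiset $\pi$ of elements of $\frac12\mathbb Z$, define the \emph{slack}
\[
s_\pi(m)=\kappa(m)-\#(\pi\cap W_m),\qquad
\kappa(m)=\begin{cases}0,&m\le-\eta,\\ r-1,&-\eta<m\le0,\\ k-1,&m\ge1.\end{cases}
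\]
Then $s_\pi\ge0$ everywhere if and only if all parts are positive and (3) and (4) hold. We call $\pi$ \emph{admissible} if $s_\pi\ge0$ and no overlined part is repeated. A window containing $k-1$ parts is \emph{full}. If $W_m$ is full, then $s_\pi(m)=0$ and $\kappa=k-1$ on $[m,\infty)$. The bands are exactly the multisets $\pi\cap W_m$ with $W_m$ full.

The \emph{Gordon marking} \cite{Kur,HJZ1} runs through the parts in increasing order and gives each one the least positive integer not given to an earlier part close to it. The \emph{reverse Gordon marking} does the same in decreasing order.

\begin{lem}\label{marks}
For every finite multiset $\pi$ we have $N_1(\pi)\ge N_2(\pi)\ge\cdots$, and $N_1(\pi)+\cdots+N_i(\pi)$ is the largest size of a submultiset with at most $i$ parts in each window. In particular, these numbers depend only on which pairs of parts are close, and they are the same for the reverse marking.
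\end{lem}

\begin{proof}
A part marked $i+1$ is close to an earlier part marked $i$. The later parts close to a given part are close to one another, so at most one of them is marked $i+1$. Thus $N_{i+1}\le N_i$.

Similarly, the earlier parts close to a given part have distinct marks. So a part gets a mark $\le i$ exactly when it is close to fewer than $i$ earlier parts with marks $\le i$. List the parts with marks $\le i$ as $a_1,a_2,\ldots$, and let $b_1,b_2,\ldots$ be any submultiset with at most $i$ parts in each window, both in the order of marking. By induction, $a_n$ exists and does not come after $b_n$. Indeed, $b_n$ comes after $a_{n-1}$, and for $n>i$ it is not close to $b_{n-i}$, hence not to $a_{n-i}$. So $b_n$ is $a_n$ unless an earlier part is.
\end{proof}

Let $\pi$ be admissible and $N=N_{k-1}(\pi)$. All marks are at most $k-1$. Let $\tg_1>\cdots>\tg_N$ and $\tr_1>\cdots>\tr_N$ be the parts marked $k-1$ in the Gordon marking and in the reverse marking. The parts of a band have distinct marks, so every band contains exactly one $\tg_i$ and exactly one $\tr_i$. Put $n_i=\lceil\tg_i\rceil-\eta$. Then
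\[G_i=\pi\cap W_{n_i}\qquad\text{and}\qquad R_i=\pi\cap W_{\lfloor\tr_i\rfloor}\]
are bands, with $\max G_i=\tg_i$ and $\min R_i=\tr_i$. Consequently
\begin{equation}\label{sep}
\tg_{i+1}<n_i,\qquad\tr_{i-1}>\lfloor\tr_i\rfloor+\eta,
\end{equation}
so the $G_i$ are pairwise disjoint, and so are the $R_i$.

\begin{lem}\label{pierce}
Let $B_1,\ldots,B_n$ be disjoint bands of $\pi$, listed from the highest to the lowest, and let $u_i\in B_i$. Suppose that every band contains some $u_i$. Then $n=N$, each $B_i$ contains $\tg_i$ and $\tr_i$, and $u_i\in G_i\cap R_i$. In particular, $u_i=\tg_i$ if $u_i=\max B_i$, and $u_i=\tr_i$ if $u_i=\min B_i$.
\end{lem}

\begin{proof}
Each $B_i$ contains some $\tg_j$, and each $G_j$ contains some $u_i$. By disjointness $n=N$, and both correspondences preserve the order. The same argument applies to the $\tr_j$ and $R_j$.
\end{proof}

A \emph{brick} is a set of $\eta$ consecutive integers. For a non-negative function $f$ and an interval $I$ of integers, let $\pk(f;I)$ be the largest number of bricks in $I$, with repetition allowed, that cover each $m$ at most $f(m)$ times. The part $\bar e$ lies in $W_m$ exactly when $m$ lies in the brick $(e-\eta,e]$. Therefore
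\begin{equation}\label{vac}
v_\pi(B)=\pk\bigl(s_\pi;(-\infty,m)\bigr)\qquad\text{for a band }B=\pi\cap W_m.
\end{equation}
No brick of a packing covers a zero of $s_\pi$. Hence, if $W_m$ and $W_{m'}$ are full and $m<m'$, the vacancies of their bands differ by $\pk(s_\pi;(m,m'))$. This is zero when $m'-m\le\eta$, and in particular when the bands meet. Put
\[v_i(\pi)=v_\pi(G_i)\quad(1\le i\le N),\qquad v_{N+1}(\pi)=0.\]
Then $v_1\ge\cdots\ge v_N\ge0$, and every band containing $\tg_i$ has vacancy $v_i$.

\begin{lem}\label{brick}
If $E$ is a brick at one end of $I$, then $\pk(f+1_E;I)=\pk(f;I)+1$.
\end{lem}

\begin{proof}
The brick $E$ can be added to any packing for $f$. Conversely, from an optimal packing for $f+1_E$ delete a brick $D$ nearest to that end. The points of $D$ lose one cover, and the points of $E\setminus D$ were not covered. So what remains is a packing for $f$.
\end{proof}

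\section{Proof of Theorem \ref{main1}}

We use the forward move, the backward move and the insertion of \cite[Section 4]{HJZ1}, which develop ideas of Kur\c{s}ung\"oz \cite{Kur} and Kim \cite{Kim}. Their properties are proved here afresh, because the proofs in \cite{HJZ1} are given under the hypotheses that we wish to drop. The vacancies play the role of the riggings in the particle picture of \cite{FJMMT}.

\subsection{The forward move and the backward move}

For $u\in\frac12\mathbb Z$, let $E^-(u)$ consist of the $\eta$ largest integers less than $u$, and $E^+(u)$ of the $\eta$ smallest integers greater than $u$. The part $u$ lies in $W_m$ for $\lceil u\rceil-\eta\le m\le\lfloor u\rfloor$. So if $\pi'$ arises from $\pi$ on replacing $u$ by $u+\eta$, then
\begin{equation}\label{change}
s_{\pi'}=s_\pi+1_{E^-(u)}-1_{E^+(u)},
\end{equation}
whether or not $u$ is overlined.

\begin{lem}\label{single}
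Let $B$ be a band of an admissible $\pi$.
\begin{itemize}
\item[\rm(a)] If $u=\min B$ and $s_\pi>0$ on $E^+(u)$, then replacing $u$ by $u+\eta$ gives an admissible $\pi'$. It turns $B$ into a band $B'$ with $\max B'=u+\eta$ and $v_{\pi'}(B')=v_\pi(B)+1$.
\item[\rm(b)] If $u+\eta=\max B$ and $s_\pi>0$ on $E^-(u)$, then replacing $u+\eta$ by $u$ gives an admissible $\pi'$. It turns $B$ into a band $B'$ with $\min B'=u$ and $v_{\pi'}(B')=v_\pi(B)-1$.
\end{itemize}
In both cases every band disjoint from $B$ remains a band, stays on the same side, and keeps its vacancy.
\end{lem}

\begin{proof}
(a) By \eqref{change}, $s_{\pi'}\ge0$. The other $k-2$ parts of $B$ lie in $[\lceil u\rceil,\lfloor u\rfloor+\eta]$. Hence $B'=\pi'\cap W_{\lceil u\rceil}$ is a band with largest part $u+\eta$, and this part is not repeated if it is overlined.

As $s_\pi(\lfloor u\rfloor)=0=s_{\pi'}(\lceil u\rceil)$, every brick of a packing for $s_\pi$ or $s_{\pi'}$ lies in $(-\infty,u)$ or in $(u,\infty)$. The vacancies of $B$ and $B'$ are the packing numbers of $s_\pi$ and $s_{\pi'}$ on $(-\infty,u)$. By \eqref{change} and Lemma \ref{brick}, the second exceeds the first by one.

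Let $C=\pi\cap W_m$ be a band disjoint from $B$. Its $k-1$ parts are still present, so $W_m$ contains neither $u$ nor $u+\eta$. If $C$ is below $B$, then $m+\eta<u$, and the slack is unchanged on $(-\infty,m]$. If $C$ is above $B$, then $m>u+\eta$. By Lemma \ref{brick}, the packing number on $(u,m)$ falls by one, which offsets the gain on $(-\infty,u)$.

(b) The mirror image of the first paragraph shows that $\pi'$ is admissible and that $B'$ is a band with least part $u$. Now apply (a) to $\pi'$ and $B'$.
\end{proof}

For $0\le p\le N$, the \emph{forward move} $\phi_p$ adds $\eta$ to each of $\tr_1,\ldots,\tr_p$. For $J\subseteq\{1,\ldots,N\}$, the \emph{backward move} $\psi_J$ subtracts $\eta$ from each $\tg_i$ with $i\in J$. We write $\psi_p$ when $J=\{1,\ldots,p\}$.

\begin{prop}\label{moves}
Let $\pi$ be admissible and $N=N_{k-1}(\pi)$.
\begin{itemize}
\item[\rm(a)] The multiset $\phi_p(\pi)$ is admissible and has the same numbers $N_1,\ldots,N_{k-1}$ as $\pi$. The move increases $v_1,\ldots,v_p$ by one and fixes the other $v_i$.
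\item[\rm(b)] Suppose that $v_i>v_{i+1}$ whenever $i\in J$ and $i+1\notin J$. Then $\psi_J(\pi)$ is admissible and has the same $N$. The move decreases $v_i$ by one for $i\in J$ and fixes the other $v_i$.
\item[\rm(c)] We have $\psi_p\phi_p(\pi)=\pi$. If $p\ge1$ and $v_p>v_{p+1}$, then $\phi_p\psi_p(\pi)=\pi$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Apply Lemma \ref{single}(a) to $R_1,\ldots,R_p$ in turn. At every stage a full window must contain one of the $\tr_j$, raised or not, since no window contains $k-1$ of the other parts. When $R_i$ is to be moved and $m\in E^+(\tr_i)$, the window $W_m$ lies above $\tr_i$, and by \eqref{sep} it lies below $\tr_j+\eta$ for all $j<i$. So it is not full. As $\kappa(m)=k-1$, the slack at $m$ is positive and the lemma applies.

Lemma \ref{pierce}, applied to the resulting $N$ bands, shows that $N$ is unchanged, that the $v_i$ change as stated, and that
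\begin{equation}\label{gr}
\tg_i(\phi_p(\pi))=\tr_i(\pi)+\eta\qquad(i\le p).
\end{equation}
Thus deleting $\tr_1,\ldots,\tr_p$ from $\pi$ and deleting $\tg_1,\ldots,\tg_p$ from $\phi_p(\pi)$ give the same multiset. Deleting parts marked $k-1$ does not affect the smaller marks. So $N_1,\ldots,N_{k-2}$ are unchanged by Lemma \ref{marks}.

(b) Apply Lemma \ref{single}(b) to the bands $G_i$ with $i\in J$, starting with the lowest. We must check that the slack is positive on $[n_i-\eta,n_i)$ when $G_i$ is to be moved.

Suppose that $i+1\in J$ and $n_i-\eta\le m<n_i$. By \eqref{sep}, $m\ge n_{i+1}$, so $\kappa(m)=k-1$. The window $W_m$ lies below $\tg_i$, above $\tg_{i+1}-\eta$, and above every $\tg_j$ with $j\ge i+2$. Hence it is not full.

Suppose that $i+1\notin J$. Since $v_i>v_{i+1}$, the slack $s_\pi$ is positive on some brick $(e-\eta,e]\subseteq(n_{i+1},n_i)$, where $n_{N+1}=\tg_{N+1}=-\infty$. Necessarily $e\ge0$. For $e<m<n_i$ we therefore have $\kappa(m)=k-1$, and $W_m$ is not full because it lies strictly between $\tg_{i+1}$ and $\tg_i$. So $s_\pi>0$ on $(e-\eta,n_i)$, which contains $[n_i-\eta,n_i)$. The earlier moves have lowered the slack only to the left of $n_{i+1}$.

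Lemma \ref{pierce} now gives the assertions, together with $\tr_i(\psi_J(\pi))=\tg_i(\pi)-\eta$ for $i\in J$. This equation and \eqref{gr} prove (c).
\end{proof}

\begin{prop}\label{step1}
There is a bijection $(\rho,Z)\mapsto\pi$ from the pairs with $\rho\in\B^*_0(k,r)$ and $Z\subseteq\{1,\ldots,N_{k-1}(\rho)\}$ onto $\B^*_1(k,r)$ such that $\wt(\pi)=\wt(\rho)\prod_{p\in Z}\tau^p$.
\end{prop}

\begin{proof}
A member of $\B^*_1(k,r)$ lies in $\B^*_0(k,r)$ exactly when all the differences $v_p-v_{p+1}$, $1\le p\le N$, are even. The move $\phi_p$ increases the $p$-th difference by one, fixes the others, and multiplies $\wt$ by $\tau^p$. Apply $\phi_p$ to $\rho$ for $p\in Z$ in increasing order. Conversely, given $\pi$, let $Z$ be the set of $p$ for which $v_p-v_{p+1}$ is odd, and apply $\psi_p$ for $p\in Z$ in decreasing order. By Proposition \ref{moves} these maps are well defined and inverse to each other.
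\end{proof}

\subsection{The insertion of overlined multiples of $\eta$}

For $t\ge0$ put $z_t=\overline{t\eta}$, and let $p_t(\pi)$ be the number of $\tr_i$ greater than $z_t$. This number depends only on the parts greater than $z_t$. Let $\mathcal P_t$ be the set of $\pi\in\OB^*_1(k,r)$ with no overlined multiple of $\eta$ greater than $z_t$.

\begin{lem}\label{insert}
For $t\ge1$ and $p\ge0$, the map $\pi\mapsto\phi_p(\pi)\cup\{z_t\}$ is a bijection
\[
\{\pi\in\mathcal P_{t-1}:p_{t-1}(\pi)=p_t(\pi)=p\}\longrightarrow\{\sigma\in\mathcal P_t:z_t\in\sigma,\ p_t(\sigma)=p\}.
\]
It increases the weight by $(t+p)\eta$.
\end{lem}

\begin{proof}
The windows containing $z_t$ are the $W_m$ with $m$ in the brick $E=((t-1)\eta,t\eta]$, and $\kappa=k-1$ on $E$. These windows lie strictly between $z_{t-1}$ and $z_{t+1}$.

Let $\pi$ be in the first set. Every band of $\phi_p(\pi)$ contains a part $\tr_i+\eta>z_{t+1}$ with $i\le p$, or a part $\tr_i\le z_{t-1}$ with $i>p$. So no window containing $z_t$ is full, and $z_t$ can be added. Every band of $\phi_p(\pi)$ lies on one side of $z_t$, so Lemma \ref{pierce} gives $p_t(\phi_p(\pi))=p$. No overlined multiple of $\eta$ has been moved. Hence the image is in the second set. The map is injective by Proposition \ref{moves}(c).

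Let $\sigma$ be in the second set, and put $\sigma'=\sigma\setminus\{z_t\}$. Then $s_{\sigma'}>0$ on $E$, so every band of $\sigma'$ lies on one side of $z_t$. As $G_i$ meets $R_i$, the band $G_i(\sigma')$ is above $z_t$ exactly when $i\le p$. If $p\ge1$, the brick $E$ shows that $v_p(\sigma')>v_{p+1}(\sigma')$. So in all cases $\pi=\psi_p(\sigma')$ is admissible and $\phi_p(\pi)=\sigma'$.

For $i\le p$ we have $n_i(\sigma')>t\eta$, whence $\tg_i(\sigma')\ge z_{t+1}$. Equality is excluded because $\sigma\in\mathcal P_t$, so $\tr_i(\pi)>z_t$. For $i>p$, the band $R_i(\pi)$ is also a band of $\sigma'$, and it contains $\tg_i(\sigma')<z_t$. Its window thus has index $\lfloor\tr_i(\pi)\rfloor\le(t-1)\eta$, so $\tr_i(\pi)\le z_{t-1}$. Hence $\pi$ is in the first set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\mathcal S_t$ be the set of pairs $(\pi,Z)$, where $\pi\in\mathcal P_t$ and $Z$ is a finite set of integers greater than $t+p_t(\pi)$. The weight of such a pair is $|\pi|+\eta\sum_{z\in Z}z$. We have $\mathcal P_0=\B^*_1(k,r)$ and $p_0=N_{k-1}$. Given $(\zeta,\rho)\in\mathcal D_\eta\times\B^*_0(k,r)$, divide the parts of $\zeta$ by $\eta$ and absorb those not exceeding $N_{k-1}(\rho)$ by Proposition \ref{step1}. This is a weight-preserving bijection onto $\mathcal S_0$.

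Next we map $\mathcal S_{t-1}$ to $\mathcal S_t$. The parts in $(z_{t-1},z_t]$ are pairwise close, so $p_{t-1}(\pi)-p_t(\pi)$ is $0$ or $1$. If $p_{t-1}(\pi)=p_t(\pi)=p$ and $t+p\in Z$, send $(\pi,Z)$ to
\[\bigl(\phi_p(\pi)\cup\{z_t\},\ Z\setminus\{t+p\}\bigr).\]
Leave all other pairs unchanged. The unchanged pairs are exactly the members of $\mathcal S_t$ without the part $z_t$. By Lemma \ref{insert}, each remaining member of $\mathcal S_t$ is obtained once. So this is a weight-preserving bijection.

Once $t\eta\ge n$, the members of $\mathcal S_t$ of weight $n$ are the pairs $(\pi,\emptyset)$ with $\pi\in\OB^*_1(k,r)$ and $|\pi|=n$. Composing the maps proves the theorem.
\end{proof}

\subsection{An example}

Let $\eta=4$, $U=\{4\}$, $O=\{1,2,3\}$ and $k=r=3$, so that $k=\lambda$. The only band of $\rho=(\overline{10},\bar9,\bar3)$ is $\{\overline{10},\bar9\}$. It violates \eqref{cong}, but its vacancy is $2$, attained by adding $\bar0$ and $\bar4$. Thus $\rho\in\B^*_0(3,3)$. Take $\zeta=(20,8,4)$. The part $4$ is absorbed by $\phi_1$, and the pair then changes only at $t=1$ and $t=5$:
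\[
\bigl((\overline{13},\overline{10},\bar3),\{2,5\}\bigr)\longmapsto
\bigl((\overline{14},\overline{13},\bar4,\bar3),\{5\}\bigr)\longmapsto
\bigl((\overline{20},\overline{14},\overline{13},\bar4,\bar3),\emptyset\bigr).
\]
The final weight is $54=|\zeta|+|\rho|$.

\section{Proof of Theorem \ref{main2}}

The maps in this section are the reduction and the augmentation of \cite[Section 5]{HJZ1}, written in terms of multiplicities. Put $K=k-1$. The maps do not touch the parts whose size is not divisible by $\eta$, so we fix the multiset $\sigma$ of these parts. Let
\[a_t=\#(\sigma\cap W_{t\eta}),\qquad b_t=\max\{\#(\sigma\cap W_m):(t-1)\eta<m\le t\eta\}.\]
Since $\sigma\cap W_{t\eta}\subseteq W_{t\eta+1}$, we have $a_t\le b_{t+1}$. Every band contains a multiple of $\eta$ if and only if $b_t\le K-1$ for all $t\ge1$. The same inequalities are necessary in $\B^*_1(k-1,r')$, so we assume them.

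Let $\pi$ consist of $\sigma$, of $f_t$ copies of $t\eta$ and of $\epsilon_t\in\{0,1\}$ copies of $\overline{t\eta}$, for $t\ge1$. Put $f_0=k-r$, $\epsilon_0=0$ and $F_t=f_t+\epsilon_t$. Define $\delta_t\in\{0,1\}$ by
\[\delta_t\equiv f_t+Kt+V_\pi(t\eta)+k-r\pmod2.\]
Then $\delta_0=0$, and for $t\ge0$,
\begin{equation}\label{par}
s_\pi(t\eta)=K-F_t-a_t-f_{t+1}\equiv\delta_t+\delta_{t+1}\pmod2.
\end{equation}

\begin{lem}\label{freq}
We have $\pi\in\OB^*_0(k,r)$ if and only if
\begin{equation}\label{ineq}
F_t+b_t+\delta_t\le K\quad(t\ge1)\qquad\text{and}\qquad s_\pi(t\eta)\ge\delta_t\quad(t\ge0).
\end{equation}
\end{lem}

\begin{proof}
Only the windows with $m\ge0$ matter. If the $\delta_t$ are omitted, \eqref{ineq} says that $s_\pi\ge0$. Assume this, and let $B=\pi\cap W_m$ be a band with $(t-1)\eta<m\le t\eta$. Suppose that $B$ has $x$ parts of $\sigma$ below $t\eta$, $y$ parts of $\sigma$ above $t\eta$, and $f$ copies of $(t+1)\eta$. Then $x+y+f+F_t=K$; for $t=0$ this uses that a full $W_0$ forces $r=k$. Hence
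\[
\sum_{b\in B}\lfloor b/\eta\rfloor+V_\pi(\max B)+r-1=(Kt-x+f)+(V_\pi(t\eta)+\epsilon_t+y)+r-1\equiv\delta_t\pmod 2.
\]
So $B$ satisfies \eqref{cong} if and only if $\delta_t=0$. For $t\ge1$, such a band exists exactly when $F_t+b_t=K$ or $s_\pi(t\eta)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\rho$ consist of $\sigma$ and $w_t$ copies of $t\eta$, and put $M_t=\max(b_t,a_t+w_{t+1})$. Then $\rho\in\B^*_1(k-1,r')$ if and only if
\begin{equation}\label{low}
w_t+M_t\le K-1\quad(t\ge1)\qquad\text{and}\qquad a_0+w_1\le r-1.
\end{equation}
We encode $\zeta\in\mathcal D_\eta$ by the multiplicities $\zeta_t\in\{0,1\}$ of the parts $t\eta$.

Given $\pi\in\OB^*_0(k,r)$, put $w_t=\zeta_t=0$ for large $t$ and proceed downwards. Let $\zeta_t=1$ if $\epsilon_t=1$ or $F_t+M_t=K$, let $\zeta_t=0$ otherwise, and put $w_t=F_t-\zeta_t\le f_t$. By \eqref{ineq}, $F_t+M_t\le K$, and so $w_t+M_t\le K-1$. Also $M_t\le K-1$, because $a_t+w_{t+1}\le M_{t+1}+w_{t+1}\le K-1$. Thus $\zeta_t=1$ implies $F_t\ge1$, and $w_t\ge0$. Finally $a_0+w_1\le a_0+f_1\le r-1$, so \eqref{low} holds. Note that, by \eqref{ineq},
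\begin{equation}\label{tight}
F_t+M_t=K\quad\Longrightarrow\quad\delta_t=0.
\end{equation}

Given $(\zeta,\rho)$, put $F_t=w_t+\zeta_t$ and choose $\epsilon_1,\epsilon_2,\ldots$ in turn. If $F_t+M_t<K$, let $\epsilon_t=\zeta_t$. Otherwise $F_t+M_t=K$ and $\zeta_t=1$, and we take the unique $\epsilon_t$ for which $\delta_t=0$. Then $F_t+M_t+\delta_t\le K$ for $t\ge1$. This gives the first half of \eqref{ineq} and, together with \eqref{low},
\[K-F_t-a_t-w_{t+1}\ge\delta_t\qquad(t\ge0).\]
If $f_{t+1}=w_{t+1}$, this reads $s_\pi(t\eta)\ge\delta_t$. Otherwise $f_{t+1}=w_{t+1}+1$, which happens only when $\delta_{t+1}=0$. Then $s_\pi(t\eta)\ge\delta_t-1$, and \eqref{par} rules out equality. Hence $\pi\in\OB^*_0(k,r)$.

By \eqref{tight}, the second map undoes the first. In the second map, $\zeta_t=1$ exactly when $\epsilon_t=1$ or $F_t+M_t=K$. So, by downward induction on $t$, the first map undoes the second.
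\end{proof}

\section{Proof of Theorem \ref{sharp}}

In this section we are in Bressoud's case. For $\pi\in\B_1(k,r)$ and a band $B=\pi\cap W_m$, put
\[\beta_\pi(B)=\sum_{0\le t\eta<m}s_\pi(t\eta).\]
Every brick contains exactly one multiple of $\eta$, so $v_\pi(B)\le\beta_\pi(B)$. The next lemma shows that Bressoud's congruence tests the parity of this upper bound.

\begin{lem}\label{beta}
Suppose that $e_1$ overlined and $e_2$ non-overlined parts lie below $B$. Then
\begin{equation}\label{betaf}
\beta_\pi(B)=\sum_{b\in B}\bigl(\lceil b/\eta\rceil-1\bigr)-(k-r)-e_1-2e_2,
\end{equation}
and $B$ satisfies \eqref{cong} if and only if $\beta_\pi(B)$ is even. If $k>\lambda$, then $v_\pi(B)=\beta_\pi(B)$.
\end{lem}

\begin{proof}
Let $T\eta<m\le(T+1)\eta$. Then $\sum_{t=0}^T\kappa(t\eta)=(T+1)(k-1)-(k-r)$. This includes $T=-1$, which occurs only for $r=k$. A part below $B$ lies in one of the windows $W_0,W_\eta,\ldots,W_{T\eta}$ if it is overlined, and in two otherwise. A part $b\in B$ lies in $T+2-\lceil b/\eta\rceil$ of them. This proves \eqref{betaf}. Now $\lceil b/\eta\rceil-\lfloor b/\eta\rfloor$ is $1$ for overlined $b$ and $0$ otherwise. Hence $\beta_\pi(B)\equiv\sum_{b\in B}\lfloor b/\eta\rfloor+V_\pi(\max B)+r-1\pmod2$.

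Let $k>\lambda$, and extend $\alpha_1,\ldots,\alpha_\lambda$ by zeros to a list of length $k-1$. For $t\ge0$, regard the $k-1$ parts $\overline{t\eta+\alpha_i}$ as the \emph{slots} of the interval $C_t=(t\eta,(t+1)\eta)$, and call a slot empty if it is not a part of $\pi$. With $f_t$ as in Section 4, $C_t$ has $s_\pi(t\eta)+f_t+f_{t+1}$ empty slots. For every $t$, fill all of them except the $f_t$ lowest and the $f_{t+1}$ highest.

The slack is now zero at each $t\eta$, and hence it is non-negative at each $n<0$. A window $W_n$ with $(t-1)\eta<n<t\eta$ and $t\ge1$ contains $f_t$ non-overlined parts and exactly $k-1$ slots, so at least $f_t$ of its slots were empty. If one of its slots in $C_{t-1}$ has been filled, then it contains the $f_t$ highest empty slots of $C_{t-1}$. If one of its slots in $C_t$ has been filled, then it contains the $f_t$ lowest empty slots of $C_t$. In every case at least $f_t$ of its slots stay empty, so the slack at $n$ remains non-negative.

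The bricks of the new parts therefore form a packing for $s_\pi$ that covers each $t\eta$ exactly $s_\pi(t\eta)$ times. None of them covers $m$, so $\beta_\pi(B)$ of them lie in $(-\infty,m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We omit the arguments $(k,r)$. If $k>\lambda$, then $\B^*_0=\B_0$ by Lemma \ref{beta}, and this equality implies \eqref{rel1} by Theorem \ref{main1}. Let $k\le\lambda$. We must show that $\B^*_0$ and $\B_0$ have different generating functions.

First, $\B^*_0\setminus\B_0$ is not empty. Consider
\[\pi=\bigl(\overline{3\eta+\alpha_1},\ \overline{2\eta+\alpha_{k-1}},\ldots,\overline{2\eta+\alpha_2},\ \overline{\eta+\alpha_k}\bigr)\in\B_1.\]
Its bands are $B^-=\pi\cap W_{\eta+\alpha_k}$ and $B^+=\pi\cap W_{2\eta+\alpha_1+1}$. The two indices differ by at most $\eta$, so both bands have the same vacancy $v$. Lemma \ref{beta}, applied to the overpartition $B^-$, which uses only $k-1$ residues, gives $\beta_\pi(B^-)=v$. By \eqref{betaf}, $\beta_\pi(B^+)=v+1$. If $v$ is even, then $\pi\in\B^*_0\setminus\B_0$. If $v$ is odd, let $N=N_{k-1}(\pi)$. All vacancies of $\phi_N(\pi)$ equal $v+1$, and $B^+$ has become a band with $\beta=v+2$. So $\phi_N(\pi)\in\B^*_0\setminus\B_0$.

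Second, let $\pi$ be any member of $\B_0\setminus\B^*_0$, and let $J\neq\emptyset$ be the set of $i$ with $v_i(\pi)$ odd. Proposition \ref{moves}(b) applies and gives $\psi_J(\pi)\in\B^*_0$. The lowest band that was moved has the same parts below it as before, so by \eqref{betaf} its value of $\beta$ has become odd. Thus $\psi_J(\pi)$ is a member of $\B^*_0\setminus\B_0$ of smaller weight than $\pi$.

It follows that at the least weight occurring in $\B^*_0\setminus\B_0$, the set $\B^*_0$ has more members than $\B_0$. So \eqref{rel1} fails.

For the second relation, note that $\OB^*_0\subseteq\OB_0$. By Theorem \ref{main2}, \eqref{rel2} holds if and only if these sets are equal. A window contains at most $\lambda$ parts not divisible by $\eta$, so they are equal when $k-1>\lambda$. If $k-1\le\lambda$, then each of
\[\bigl(\overline{\eta+\alpha_{k-1}},\ldots,\overline{\eta+\alpha_1}\bigr),\qquad\bigl(\overline{2\eta+\alpha_1},\ \overline{\eta+\alpha_{k-1}},\ldots,\overline{\eta+\alpha_2}\bigr)\]
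is a single band with no multiple of $\eta$, and one of the two satisfies \eqref{cong}.
\end{proof}

\section{Proof of Theorem \ref{series}}

We identify a generating function by two triangularity properties, one of which comes from a sign-reversing involution. This method is borrowed from Haglund, Haiman and Loehr \cite{HHL}.

\subsection{Hall--Littlewood polynomials}

Our notation for symmetric functions is that of Macdonald \cite{Mac}, and $\le$ on partitions is the dominance order. A sequence $\bN$ and its conjugate partition $\mu$ are used interchangeably as subscripts. The letters $\theta$ and $\epsilon$ denote sequences of zeros and ones with finitely many ones. Put
\[
b_\bN=\prod_{i\geq1}(\tau;\tau)_{N_i-N_{i+1}},\qquad c_\bN=\frac{\tau^{\sum_i\binom{N_i}2}}{b_\bN},\qquad
\varphi(\bN,\theta)=\prod_{\theta_i=1,\ \theta_{i+1}=0}(1-\tau^{N_i-N_{i+1}}).
\]
Define the symmetric functions $H_\mu$ by $\prod_{s,i}(1-X_sY_i)^{-1}=\sum_\mu H_\mu(X)P_\mu(Y;\tau)$. We need three facts from \cite[Chapter III, Sections 2--6]{Mac}.
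\begin{itemize}
\item[(H1)] $P_\mu$ equals $m_\mu$ plus a combination of $m_\nu$ with $\nu<\mu$, and $H_\mu$ equals $s_\mu$ plus a combination of $s_\nu$ with $\nu>\mu$. The substitution $p_n\mapsto(1-\tau^n)p_n$ sends $H_\mu$ to $b_\mu P_\mu$.
\item[(H2)] $P_\mu(1,\tau,\tau^2,\ldots;\tau)=c_\mu$.
\item[(H3)] $\bigl(\sum_nh_n\bigr)H_\bL/b_\bL=\sum_\theta\varphi(\bL+\theta,\theta)H_{\bL+\theta}/b_{\bL+\theta}$, summed over the $\theta$ for which $\bL+\theta$ is non-increasing. This is the Pieri rule \cite[III.(5.7)]{Mac}.
\end{itemize}

An \emph{alphabet} $\A$ is a finite totally ordered set of letters $\gamma$, each overlined or not, with variables $X_\gamma$. For a symmetric function $f$, let $f(\A)$ be its image under
\[p_n\mapsto\sum_{\gamma\text{ non-overlined}}X_\gamma^n+(-1)^{n-1}\sum_{\gamma\text{ overlined}}X_\gamma^n.\]
Adding a letter $\gamma$ multiplies $\sum_\mu H_\mu(\A)P_\mu(Y;\tau)$ by $\sum_nX_\gamma^nh_n(Y)$ or by $\sum_nX_\gamma^ne_n(Y)$. The coefficients of $P_\bM$ in $h_nP_\bN$ and in $e_nP_\bN$ are the two products in \eqref{Hrec} with $X_s=1$, by \cite[Theorem 1]{KL} and \cite[III.(3.2)]{Mac}. So the polynomial $H_\bN$ of Section 1 is $H_\bN(\{\gamma_1,\ldots,\gamma_d\})$.

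For $D\subseteq\{1,\ldots,n-1\}$, let $Q_D(\A)$ be the sum of $X_{u_1}\cdots X_{u_n}$ over all $u_1\le\cdots\le u_n$ in $\A$ such that, whenever $u_i=u_{i+1}$, this letter is overlined if $i\in D$ and non-overlined if $i\notin D$. The following is \cite[Proposition 4.2]{HHL}, with the two kinds of letters interchanged by the involution $\omega$.
\begin{itemize}
\item[(H4)] If $\sum_Dc_DQ_D(\A)$ is symmetric in its variables whenever all letters are overlined, then there is a symmetric function $f$ with $\sum_Dc_DQ_D(\A)=f(\A)$ for every alphabet $\A$.
\end{itemize}

\subsection{Configurations with a given Gordon marking}

A \emph{configuration} over $\A$ is a finite multiset of parts $(\gamma,t)$ with $\gamma\in\A$ and $t\ge0$, in which no part with an overlined letter is repeated. The part $(\gamma,t)$ lies in \emph{cell} $t$ and has weight $X_\gamma\tau^t$. Parts in the same cell are close. The parts $(\gamma,t)$ and $(\gamma',t+1)$ are close if $\gamma'<\gamma$, or if $\gamma'=\gamma$ is non-overlined. No other parts are close. This is the relation of Section 2 for the parts $\gamma+t\eta$ with $0<\gamma\le\eta$. Every alphabet arises in this way for some $\eta$, so Lemma \ref{marks} applies.

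A configuration has \emph{type} $(\bN,\theta)$ if its marking numbers are $\bN$ and the marks on cell $0$ in the reverse marking are the $i$ with $\theta_i=1$. Equivalently, deleting cell $0$ changes the marking numbers from $\bN$ to $\bN-\theta$. With $\theta_0=0$, put
\[\xi_\bN(\theta)=\varphi(\bN,\theta)\prod_{i\ge1,\ \theta_i=0}\tau^{N_i}=\prod_{i\ge1,\ \theta_i=0}\bigl(\tau^{N_i}-\theta_{i-1}\tau^{N_{i-1}}\bigr).\]
This vanishes unless $\bN-\theta$ is non-increasing.

\begin{prop}\label{type}
The configurations of type $(\bN,\theta)$ over $\A$ have the generating function $c_\bN\,\xi_\bN(\theta)\,H_\bN(\A)$.
\end{prop}

\begin{proof}
Denote the generating function by $F(\A)$. Let $\mu$ be conjugate to $\bN$, and let $n=|\mu|$.

\emph{Step 1. $F$ is given by a symmetric function.} List the parts as $(u_1,t_1),\ldots,(u_n,t_n)$ with $u_1\le\cdots\le u_n$. Break ties by decreasing $t$ for non-overlined letters and by increasing $t$ for overlined letters. For $i<j$, the $i$-th and $j$-th parts are then close exactly when $t_i-t_j\in\{0,1\}$. So the type depends only on $(t_1,\ldots,t_n)$, and each such sequence contributes $\tau^{\sum t_i}Q_D(\A)$ with $D=\{i:t_i<t_{i+1}\}$. By (H4), it suffices to prove symmetry in two adjacent letters $b<c$ when all letters are overlined.

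Fix the parts with other letters, and fix the number $e_t\le2$ of parts with letter $b$ or $c$ in each cell $t$. Read in increasing order, the cells with $e_t=1$ spell a word in $b$ and $c$. We claim that the type depends only on the positions of the factors $cb$ in this word.

Consider a subset $S$ that is to have at most $i$ parts in each window. Prescribe its parts with other letters and its numbers $e'_t\le e_t$. Some windows contain $(c,t)$ and $(b,t+1)$; call them split. Any other window contains both or neither of $(b,t)$ and $(c,t)$ for each $t$, so its condition involves only the prescribed data. Assume that these conditions hold. A split window has the same parts with other letters as its two neighbours, which contain $(b,t),(c,t)$ and $(b,t+1),(c,t+1)$ respectively. So it imposes a further condition only if $e'_t=e'_{t+1}=1$ and it contains $i-1$ other parts of $S$. In that case call the two cells linked; the condition is that $S$ does not contain both $(c,t)$ and $(b,t+1)$. Thus along each run of linked cells the letters of $S$ must read $b\cdots bc\cdots c$. Where $e_t=2$ either letter is available. So $S$ exists if and only if no factor $cb$ of the word falls within one run. Lemma \ref{marks}, applied with and without cell $0$, now proves the claim.

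Once the factors $cb$ are placed, each remaining segment of the word is an arbitrary $b\cdots bc\cdots c$. The sum over these words is symmetric in $X_b$ and $X_c$. Hence $F(\A)=f(\A)$ for a symmetric function $f$.

\emph{Step 2. $f$ is a combination of $H_\nu$ with $\nu\ge\mu$.} Let all letters be overlined, so that $F=\omega f$. The parts with $i$ given letters include at most $i$ in any window, so they number at most $N_1+\cdots+N_i$. Thus $\omega f$ involves only $m_\nu$, and hence only $s_\nu$, with $\nu\le\mu'$. So $f$ involves only $s_\nu$ with $\nu\ge\mu$, and (H1) applies.

\emph{Step 3. $f$ is a combination of $H_\nu$ with $\nu\le\mu$.} Take the alphabet
\[1<2<\cdots<n<\bar n<\cdots<\bar2<\bar1,\qquad X_i=z_i,\quad X_{\bar i}=-\tau z_i.\]
Then $F(\A)$ is the image of $f$ under $p_m\mapsto(1-\tau^m)p_m(z)$. Say that $(i,t)$ and $(\bar i,t-1)$ have index $i$ and height $t$. Their weights are $z_i\tau^t$ and $-z_i\tau^t$. Place them at the points $t+i\varepsilon$ and $t-i\varepsilon$, with $\varepsilon>0$ small. Two parts are close exactly when their distance is less than $1$, or equals $1$ and they are non-overlined.

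Suppose that some part has height greater than its index. Let $i$ be the least index of such a part, and let $t>i$ be the greatest height of a part of index $i$. If $(\bar i,t-1)$ is present, replace it by $(i,t)$. Otherwise replace one copy of $(i,t)$ by $(\bar i,t-1)$. This is a sign-reversing involution, and it does not touch cell $0$ because $t\ge2$. It could change closeness only with a part of height $t\pm1$ and index less than $i$, or with a part of height $t+1$ and index $i$. By the choice of $i$ and $t$ there is no such part. So the type is preserved.

In the configurations that survive, every height is at most the index. The parts of index at most $j$ then lie in the intervals $[h-1+h\varepsilon,h+h\varepsilon]$ with $1\le h\le j$. The parts in one such interval are pairwise close, so they have distinct marks. Hence at most $\sum_i\min(N_i,j)=\mu_1+\cdots+\mu_j$ parts have index at most $j$. The image of $f$ therefore involves only $m_\nu$ with $\nu\le\mu$, and (H1) applies.

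\emph{Step 4. The constant.} By Steps 2 and 3, $f=c_{\bN,\theta}H_\bN$ for a constant $c_{\bN,\theta}$. Let no letter be overlined. All configurations together give $\prod_{\gamma,t}(1-X_\gamma\tau^t)^{-1}$, so $\sum_\theta c_{\bN,\theta}=c_\bN$ by (H2). Summing over the configurations whose parts outside cell $0$ have marking numbers $\bL$, we get
\[\sum_\theta c_{\bL+\theta,\theta}H_{\bL+\theta}=\Bigl(\sum_mh_m\Bigr)\tau^{\sum_iL_i}c_\bL H_\bL.\]
For $\bN=\bL+\theta$, (H3) now yields $c_{\bN,\theta}=\tau^{\sum_i\binom{L_i+1}2}\varphi(\bN,\theta)/b_\bN=c_\bN\,\xi_\bN(\theta)$.
\end{proof}

\begin{lem}\label{tail}
For $e\ge0$, the sum of $\xi_\bN(\theta)$ over all $\theta$ with at most $e$ ones is $\tau^{N_{e+1}+N_{e+2}+\cdots}$.
\end{lem}

\begin{proof}
Use induction on the number of nonzero $N_i$. For $\bN=\mathbf0$, only $\theta=0$ contributes. Otherwise let the first zero of $\theta$ be in position $i\le e+1$. It contributes $\tau^{N_i}-\tau^{N_{i-1}}$, where $\tau^{N_0}=0$. By induction, the sum over the later positions is $\tau^{N_{e+2}+N_{e+3}+\cdots}$. The sum over $i$ telescopes.
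\end{proof}

\subsection{The two formulas}

\begin{proof}[Proof of Theorem \ref{series}]
Let $\A=\{\gamma_1,\ldots,\gamma_d\}$. The members of $\B^*_1(k,r)$ are the configurations over $\A$ with $N_k=0$ and at most $r-1$ parts in cell $0$. So Proposition \ref{type} and Lemma \ref{tail} give \eqref{ser1} for $j=1$. By Proposition \ref{step1}, the case $j=0$ follows on dividing each term by $(-\tau;\tau)_{N_{k-1}}$.

For \eqref{ser2}, form $\A'$ by adding to $\A$ a smallest letter $\bar0$ with variable $a$. The members of $\OB^*_1(k,r)$ are the configurations over $\A'$ with $N_k=0$ and at most $r-1$ parts in cell $0$, in which the part $(\bar0,0)$ is absent. Let $\Gamma_\bM$ be the generating function of those with marking numbers $\bM$, where $M_k=0$.

To remove the part $(\bar0,0)$, take any configuration $\sigma$ over $\A'$ and add any number of extra copies of $(\bar0,0)$, each of weight $-a$. A multiset with $e\ge1$ copies in all then receives the factor $(-a)^e+a(-a)^{e-1}=0$. So $\Gamma_\bM$ is the total weight of the enlarged multisets with marking numbers $\bM$ and at most $r-1$ parts in cell $0$.

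In the reverse marking, the extra copies come last and take the smallest marks not yet used on cell $0$. Let $\epsilon$ be the indicator of their marks, and let $l$ be the largest of these marks, with $l=0$ if there is none. Then $\sigma$ has type $(\bM-\epsilon,\theta)$, where
\[\theta_i=1-\epsilon_i\quad(1\le i\le l),\qquad\theta_{l+1}+\theta_{l+2}+\cdots\le r-1-l.\]
In particular $l<r$. Put $m_i=M_i-M_{i+1}$. The factors of $\xi_{\bM-\epsilon}(\theta)$ with $i\le l$, multiplied by $c_{\bM-\epsilon}$, give
\[c_{\bM-\epsilon}\prod_{\epsilon_i=1}\tau^{M_i-1}\prod_{\epsilon_i=0,\ \epsilon_{i+1}=1}(1-\tau^{m_i+1})=c_\bM\,\varphi(\bM,\epsilon).\]
By Lemma \ref{tail}, the remaining factors sum to $\tau^{M_r+M_{r+1}+\cdots}$. Hence
\[\Gamma_\bM=c_\bM\,\tau^{M_r+M_{r+1}+\cdots}\sum_{\epsilon_1,\ldots,\epsilon_{r-1}}(-a)^{\sum_i\epsilon_i}\,\varphi(\bM,\epsilon)\,H_{\bM-\epsilon}(\A'),\]
where $\epsilon_i=0$ for $i\ge r$. We may sum over all choices of $\epsilon_1,\ldots,\epsilon_{r-1}$, since $\varphi(\bM,\epsilon)=0$ unless $\bM-\epsilon$ is non-increasing. With $j_i=M_i-N_i$, the recurrence \eqref{Hrec} gives
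\[H_{\bM-\epsilon}(\A')=\sum_\bN H_\bN(\A)\prod_ia^{j_i-\epsilon_i}\qb{m_i-\epsilon_i+\epsilon_{i+1}}{j_i-\epsilon_i}.\]
Now sum over $\epsilon_1,\ldots,\epsilon_{r-1}$ in this order. According as $\epsilon_{i+1}$ is $0$ or $1$, the sum over $\epsilon_i$ is $a^{j_i}$ times
\[\qb{m_i}{j_i}-(1-\tau^{m_i})\qb{m_i-1}{j_i-1}\qquad\text{or}\qquad\qb{m_i+1}{j_i}-\qb{m_i}{j_i-1},\]
and both are equal to $\tau^{j_i}\qb{m_i}{j_i}$. Therefore
\begin{align*}
\Gamma_\bM&=\sum_\bN\tau^{N_r+N_{r+1}+\cdots}H_\bN(\A)\,c_\bM\prod_i(a\tau)^{j_i}\qb{m_i}{j_i}\\
&=\sum_\bN\tau^{N_r+N_{r+1}+\cdots}H_\bN(\A)\,c_\bN\prod_i(a\tau^{N_i+1})^{j_i}\tau^{\binom{j_i}2}\qb{N_{i-1}-N_i}{j_i},
\end{align*}
where $\qb\infty j=1/(\tau;\tau)_j$ and we used $m_i-j_i=N_i-N_{i+1}-j_{i+1}$. Multiply by $\prod_iy_i^{M_i}$ and sum over $j_1,\ldots,j_{k-1}$ with the $q$-binomial theorem. The result is the series \eqref{ser1} for $j=1$, with each term multiplied by $\prod_{i=1}^{k-1}(-ay_i\tau^{N_i+1};\tau)_{N_{i-1}-N_i}$. By \eqref{ser1} for $j=0$, this is the right side of \eqref{ser2}.
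\end{proof}

\section{Concluding remarks}

Bressoud's congruence is the parity of an upper bound for the vacancy, and the hypothesis $k>\lambda$ in \eqref{rel1} is what makes this bound exact. With the vacancy in its place, the relation holds without any hypothesis.

Two questions remain. Our proof of \eqref{ser2} for general $y_1,\ldots,y_{k-1}$ is not bijective, and one would like an insertion that controls all the marks at once. Also, the only product formula that we obtain beyond the known ones is the case $k=\lambda+1$ of Corollary \ref{prod}. We do not know for which further sets $U$ and $O$ the series \eqref{ser1}, with $x_s=y_i=1$, is a product of Rogers--Ramanujan type.

\end{document}
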